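\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage,tikz}
\usepackage[round,authoryear]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}

\begin{titlepage}
\title{\textbf{Two Prices for Two Identical Objects:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{BM22} proved that a seller of two identical objects, facing one buyer with decreasing marginal values, gains nothing from lotteries if the density of values satisfies three single-crossing conditions. We give a short proof of their theorem under the same hypotheses.

From an arbitrary mechanism we read off a price for one unit and a price for two units. Pointwise comparisons show that these prices earn at least as much as the mechanism. The argument does not use extreme points, first-order conditions, or convexity of the buyer's payoff.

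\bigskip\noindent
JEL Classification number: D82

\noindent
Keywords: multidimensional screening, deterministic mechanisms, multi-unit pricing
\end{abstract}
\thispagestyle{empty}
\end{titlepage}

\section{Introduction}

A seller has two units of an indivisible good, and a buyer privately knows her value for each of them. When private information has two dimensions, lotteries can earn more than posted prices. The main theorem of \citet{BM22}, henceforth BM, says that they do not if marginal values are decreasing and a function $\Phi$, computed from the density of values, satisfies a horizontal, a vertical, and a diagonal single-crossing condition. Our aim is to prove this theorem as simply as possible.

BM start from an optimal mechanism and narrow down its form through seven lemmas and two propositions. They first remove randomness from the sale of the first unit. An extreme-point argument in a space of monotone functions then restricts the allocation of the second unit. Two operations, straightening and covering, reduce the menu to one with a single lottery. That lottery is eliminated by differentiating revenue with respect to its probability, distinguishing two cases, and covering again.

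We keep the first of these steps and replace the others by one comparison. Revenue is the sum of two terms: the integral of $\Phi$ over the types who are served, and a weighted integral of the slope of the buyer's payoff along the diagonal edge of the type space. Given any mechanism, we price one unit at the lowest first-unit value among the served types with $\Phi>0$. We price two units so that, on the diagonal, they are bought by exactly those previously served types whose weight is non-negative. In both terms the integrand weakly increases almost everywhere, and the theorem follows. The initial mechanism need not be optimal, so we do not need an existence theorem for optimal mechanisms either.

\medskip\noindent
{\sc Related Literature:} The closest work is BM, whose proof is the only earlier one that we know of.\footnote{We cite their results by the numbering in arXiv:2009.11545.} The theorem, the function $\Phi$, and the single-crossing conditions are theirs. Our first revenue formula is their Lemma~1, which goes back to \citet{MM88}. The second is a rearrangement and extension of their Lemma~4, and special cases of it occur in their proof of Theorem~1 and in their Proposition~5. Integration by parts along paths is developed in general by \citet{RC98} and \citet{HH14}. The reduction for the first unit is the argument of \citet{Pa11}, as adapted in BM's Proposition~1. Adding types with $\Phi>0$ and dropping types with $\Phi\le0$ is also the idea behind straightening and covering. What is new here is the explicit pair of prices, and the observation that it improves both terms of revenue at once.

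Gains from randomization are exhibited by \citet{Th04}, \citet{MV06}, and \citet{HR15}. For two heterogeneous objects, \citet{TW17} find conditions for small optimal menus, and \citet{GK18} solve a class of problems by duality. More recently, deterministic mechanisms have been shown to be optimal for any number of objects with i.i.d.\ values uniform on $[0,1]$ \citep{BC26}, under conditions on the gaps between ranked values \citep{Ch26}, and for two independent values with increasing densities when one value is sure to be high \citep{Th26}. These results rest on hypotheses different from those of BM.

\medskip

Section~\ref{sec:dmv} proves the theorem from four short lemmas, which are established in Appendix~\ref{app:dmv}. Nothing else in the paper is needed for it. For completeness, Section~\ref{sec:imv} treats BM's companion theorem for increasing marginal values, and Section~\ref{sec:dis} comments on what the proof uses.

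\section{Decreasing Marginal Values}\label{sec:dmv}

We recall the model, write revenue as a sum of two terms, and construct the two prices. Throughout, ``increasing'' and ``decreasing'' are meant weakly, and $z^+=\max\{z,0\}$.

\subsection{The Model}\label{sec:model}

Fix $a>0$. The buyer's type is $v=(x,y)$, where $x$ is her value for the first unit and $y$ her value for the second. Types have a positive, continuously differentiable density $f$ on
\[
D=\{(x,y): 0\le x\le 1,\ 0\le y\le ax\}.
\]
The edge $y=ax$ is the {\sl diagonal}. A set such as $\{x>c\}$ always means a subset of $D$.

A {\sl mechanism} $(q,t)$ gives type $v$ the $i$th unit with probability $q_i(v)$, where $q_1\ge q_2$, and charges $t(v)$. Her payoff is $u(v)=v\cdot q(v)-t(v)$. We require individual rationality (IR), $u\ge0$, and incentive compatibility (IC),
\[
u(v')\ \ge\ u(v)+(v'-v)\cdot q(v)\qquad\text{for all } v,v'\in D.
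\]
A mechanism is {\sl optimal} if it maximizes $\int_D tf$ subject to IC and IR. It is {\sl deterministic} if $q_1$ and $q_2$ take only the values $0$ and $1$.

Applying IC in both directions gives
\begin{equation}\label{eq:adm}
0\ \le\ u(x',y')-u(x,y)\ \le\ (x'-x)+(y'-y)\qquad\text{whenever } x\le x',\ y\le y'.
\end{equation}
In particular $u\ge u(0,0)\ge0$. Adding $u(0,0)$ to every payment therefore preserves IC and IR and does not lower revenue, so we may assume that $u(0,0)=0$.

Call a function $u$ on $D$ {\bf admissible} if it satisfies (\ref{eq:adm}) and $u(0,0)=0$. An admissible function is non-negative and Lipschitz, hence differentiable almost everywhere. IC forces $\nabla u=q$ at interior points of differentiability, so the revenue of a mechanism with payoff $u$ is
\[
R(u):=\int_D\big(v\cdot\nabla u-u\big)f .
\]

For $c\in[0,1]$ and $b\in[0,1+a]$, the {\bf menu} $(c,b)$ lets the buyer choose between nothing at price $0$, one unit at price $c$, and two units at total price $b$. It is a deterministic, IC and IR mechanism, with the admissible payoff
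\[
u_{c,b}(x,y)=\max\{0,\ x-c,\ x+y-b\}.
\]

The hypotheses of the theorem concern three functions that depend only on $f$:
\[
h:=3f+v\cdot\nabla f,\qquad
\Phi(x,y):=f(1,y)-\int_x^1h(s,y)\,ds,\qquad
\Psi(x):=\int_{ax}^a\Phi\Big(\frac ya,y\Big)dy .
\]

\begin{defn}[BM]
{\bf Condition SC} consists of three requirements.
\begin{description}
\item[\rm SC-H:] $\Phi$ is increasing in $x$; equivalently, $h\ge0$.
\item[\rm SC-V:] If $\Phi(x,y')>0$ and $y<y'$, then $\Phi(x,y)>0$.
\item[\rm SC-D:] If $\Psi(x)\ge0$ and $x<x'$, then $\Psi(x')\ge0$.
\end{description}
\end{defn}

\subsection{Revenue and the First Unit}\label{sec:rev}

Write $d_u(x):=u(x,ax)$ for the payoff along the diagonal. Integration by parts yields two expressions for revenue.

\begin{lemma}\label{le:rev}
For every admissible $u$,
\begin{align}
R(u)&=\int_0^a u(1,y)f(1,y)\,dy-\int_D uh \label{eq:rev1}\\
&=\int_D\Phi\,\frac{\partial u}{\partial x}+\int_0^1\Psi\,d_u' . \label{eq:rev2}
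\end{align}
\end{lemma}

When $h\ge0$, formula (\ref{eq:rev1}) tells the seller to make $u$ as small as its values on the edge $x=1$ allow. Given an admissible $u$, we therefore define
\[
p(y):=1-u(1,y),\qquad \hat u(x,y):=\big(x-p(y)\big)^+,\qquad S:=\{x>p(y)\}.
\]
By (\ref{eq:adm}), $p(y)$ is decreasing and $y+p(y)$ is increasing. We call $S$ the set of {\sl served} types.\footnote{If $u$ comes from a mechanism, $\hat u$ is the payoff of what BM call a line mechanism.} Almost everywhere, $\partial\hat u/\partial x$ is the indicator of $S$.

\begin{lemma}\label{le:line}
The function $\hat u$ is admissible, and under SC-H, $R(u)\le R(\hat u)$. Moreover, there is $\alpha\in[0,1]$ such that
\begin{enumerate}
\item[(i)] $d_{\hat u}'=0$ on $(0,\alpha)$, and $1\le d_{\hat u}'\le 1+a$ almost everywhere on $(\alpha,1)$;
\item[(ii)] $\{x+y>(1+a)\alpha\}\ \subseteq\ S\ \subseteq\ \{x>\alpha\}$.
\end{enumerate}
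\end{lemma}

Here $(\alpha,a\alpha)$ is the point at which the curve $x=p(y)$ meets the diagonal.

\subsection{Optimality of Two Prices}\label{sec:main}

We can now state Theorem~1 of BM.

\begin{theorem}\label{th:main}
Under Condition SC, some menu $(c,b)$ is optimal among all IC and IR mechanisms. In particular, a deterministic mechanism is optimal.
\end{theorem}

Fix an admissible $u$, with $\hat u$, $S$ and $\alpha$ as above. The prices that improve on it are given by
\begin{align}
c&:=\inf\{x:\ (x,y)\in S\text{ and }\Phi(x,y)>0\text{ for some }y\},\label{eq:c}\\
m&:=\min\{x\in[\alpha,1]:\ \Psi(x)\ge0\},\label{eq:m}\\
b&:=\min\{c,m\}+am,\label{eq:b}
\end{align}
with $c:=1$ if the set in (\ref{eq:c}) is empty. The minimum in (\ref{eq:m}) exists because $\Psi$ is continuous and $\Psi(1)=0$. The price $b$ makes $(m,am)$ the lowest type on the diagonal who is willing to buy two units. By Lemma~\ref{le:line}(ii),
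\begin{equation}\label{eq:bounds}
\alpha\le c\le1,\qquad\text{and hence}\qquad (1+a)\alpha\le b\le 1+a .
\end{equation}
Let $u^*:=u_{c,b}$. Almost everywhere, $\partial u^*/\partial x$ is the indicator of
\[
S^*:=\{x>c\}\cup\{x+y>b\}.
\]

We compare the two terms of (\ref{eq:rev2}) in turn. The menu drops only types with $\Phi\le0$, up to a null set, and adds only types with $\Phi>0$. This gives the first comparison.

\begin{lemma}\label{le:area}
Under SC-H and SC-V, $\ \int_S\Phi\le\int_{S^*}\Phi$.
\end{lemma}

Along the diagonal, the menu weakly lowers the slope of the payoff where $\Psi<0$ and weakly raises it where $\Psi\ge0$. This gives the second.

\begin{lemma}\label{le:diag}
Under SC-D, $\ \int_0^1\Psi\,d_{\hat u}'\le\int_0^1\Psi\,d_{u^*}'$.
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{th:main}:}
For any admissible $u$, Lemmas~\ref{le:rev}--\ref{le:diag} give
\[
R(u)\ \le\ R(\hat u)\ =\ \int_S\Phi+\int_0^1\Psi\,d_{\hat u}'
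\ \le\ \int_{S^*}\Phi+\int_0^1\Psi\,d_{u^*}'\ =\ R(u_{c,b}).
\]
Thus every IC and IR mechanism earns at most as much as some menu. By (\ref{eq:rev1}), $R(u_{c,b})$ is continuous in $(c,b)$, so it has a maximum on $[0,1]\times[0,1+a]$. A maximizing menu is optimal. \done

\begin{example}\label{ex:unif}{\sc Uniform Distribution}\\
{\em Let $a=1$ and $f=2$. Then $\Phi(x,y)=6x-4$ and $\Psi(x)=(1-x)(3x-1)$, so Condition SC holds. Suppose the seller makes a single offer: for a payment of $\frac34$, the buyer gets the first unit for sure and the second with probability $\frac12$. Then $p(y)=\frac34-\frac y2$ and $\alpha=\frac12$. Equations (\ref{eq:c})--(\ref{eq:b}) give $c=\frac23$, $m=\frac12$ and $b=1$. Passing to this menu raises revenue from $\frac{15}{32}$ to $\frac{29}{54}$. Figure~\ref{fig:unif} shows the types that are added and dropped.}\hfill$\Box$
\end{example}

\begin{figure}[!hbt]
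\centering
\begin{tikzpicture}[scale=6.5,font=\small]
\fill[black!15] (0.6667,0.1667)--(0.6667,0.3333)--(0.5,0.5)--cycle;
\fill[black!50] (0.6667,0)--(0.75,0)--(0.6667,0.1667)--cycle;
\draw (0,0)--(1,0)--(1,1)--cycle;
\draw[thick,dashed] (0.75,0)--(0.5,0.5);
\draw[very thick] (0.6667,0)--(0.6667,0.3333)--(0.5,0.5);
\node[below] at (0,0) {$0$};
\node[below] at (0.6667,0) {$c$};
\node[below] at (1,0) {$x=1$};
\node[above left] at (0.5,0.5) {$(\alpha,a\alpha)$};
\draw[->] (1.05,0.31) node[right] {dropped: $\Phi\le0$}--(0.635,0.31);
\draw[->] (1.05,0.06) node[right] {added: $\Phi>0$}--(0.70,0.06);
\end{tikzpicture}
\caption{In Example~\ref{ex:unif}, $S$ lies to the right of the dashed line and $S^*$ to the right of the heavy line.}
\label{fig:unif}
\end{figure}

\section{Increasing Marginal Values}\label{sec:imv}

BM also consider the type space $D=\{(x,y):0\le y\le1,\ 0\le x\le ay\}$, again with $q_1\ge q_2$. Here $f$ is only assumed to be absolutely continuous,\footnote{We read this as $f\in W^{1,1}$ on the interior of $D$, with boundary values taken as traces. It is what the integration by parts requires.} and SC-H means that $h\ge0$ almost everywhere. The following is their Theorem~2.

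\begin{theorem}\label{th:imv}
With increasing marginal values and under SC-H, a single posted price for the two units together is optimal.
\end{theorem}

The proof in Appendix~\ref{app:imv} uses BM's own construction. Our only change is to write the new payoff as a supremum of affine functions, which removes the need to check incentive constraints case by case.

\section{Discussion}\label{sec:dis}

The proof of Theorem~\ref{th:main} never uses $q_1\ge q_2$. It therefore covers heterogeneous objects on the same type space, as BM note of their own proof.

Nor does it use convexity of $u$. It shows that, under Condition SC, a menu maximizes $R$ over all admissible functions, a class larger than the payoffs of IC mechanisms. Dropping convexity is the relaxation underlying the duality method of \citet{GK18}. \citet{Gi14} shows that this relaxation can strictly raise the value of a two-object problem. Condition SC is thus also a sufficient condition for it to be exact.

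\appendix

\section{Appendix}

We use the divergence theorem in its standard form: if $F$ is a Lipschitz, or more generally $W^{1,1}$, vector field on a triangle $D$ with outer normal $n$, then $\int_D\operatorname{div}F=\int_{\partial D}F\cdot n$ \citep[Section~4.3]{EG92}.

\subsection{Proofs of Section~\ref{sec:dmv}}\label{app:dmv}

\noindent{\bf Proof of Lemma~\ref{le:rev}:}
Almost everywhere,
\[
\operatorname{div}(ufv)=(v\cdot\nabla u-u)f+uh .
\]
The vector $v$ is tangent to the two edges of $D$ through the origin, and $v\cdot n=1$ on the edge $x=1$. The divergence theorem gives (\ref{eq:rev1}).

Since $\partial\Phi/\partial x=h$ and $\Phi(1,y)=f(1,y)$, integration by parts in $x$ gives
\[
u(1,y)f(1,y)-\int_{y/a}^1uh\,dx=\int_{y/a}^1\Phi\,\frac{\partial u}{\partial x}\,dx+u\Big(\frac ya,y\Big)\Phi\Big(\frac ya,y\Big).
\]
Integrate over $y\in[0,a]$. As $\Psi'(x)=-a\Phi(x,ax)$, the substitution $y=ax$ turns the integral of the last term into $-\int_0^1d_u\Psi'$. This equals $\int_0^1\Psi\,d_u'$ because $d_u(0)=0$ and $\Psi(1)=0$. Hence (\ref{eq:rev2}) holds. \done

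\bigskip\noindent{\bf Proof of Lemma~\ref{le:line}:}
By (\ref{eq:adm}), $u(x,y)\ge u(1,y)-(1-x)=x-p(y)$. Hence $0\le\hat u\le u$, with $\hat u=u$ on the edge $x=1$. In particular $\hat u(0,0)=0$. Also, $\hat u$ satisfies (\ref{eq:adm}) because $p(y)$ is decreasing and $y+p(y)$ is increasing. So $\hat u$ is admissible, and if $h\ge0$ then (\ref{eq:rev1}) gives $R(u)\le R(\hat u)$.

(i) The function $x\mapsto x-p(ax)$ has all its difference quotients in $[1,1+a]$. It equals $u(1,0)-1\le0$ at $x=0$ and $u(1,a)\ge0$ at $x=1$. Let $\alpha$ be its unique zero. Since $d_{\hat u}$ is its positive part, (i) follows.

(ii) If $x\le\alpha$, then $y\le a\alpha$, so $p(y)\ge p(a\alpha)=\alpha\ge x$ and $(x,y)\notin S$. Now suppose that $x+y>(1+a)\alpha$. Then $x>\alpha$, since $y\le ax$. If $y\ge a\alpha$, then $p(y)\le\alpha<x$. If $y<a\alpha$, then $y+p(y)\le a\alpha+\alpha<x+y$. Either way $(x,y)\in S$. \done

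\bigskip\noindent{\bf Proof of Lemma~\ref{le:area}:}
A type in $S\setminus S^*$ has $x\le c$. By the definition of $c$, it has $\Phi\le0$ unless it lies in the null set $\{x=c\}$.

Now let $(x,y)\in S^*\setminus S$. By (\ref{eq:bounds}) and Lemma~\ref{le:line}(ii), $\{x+y>b\}\subseteq S$, so we must have $x>c$. By the definition of $c$, there is $(x',y')\in S$ with $x'<x$ and $\Phi(x',y')>0$. Then
\[
p(y')<x'<x\le p(y),
\]
and so $y<y'$, because $p$ is decreasing. The point $(x,y')$ is in $D$, as $y'\le ax'\le ax$. Now SC-H gives $\Phi(x,y')>0$, and SC-V gives $\Phi(x,y)>0$.

Therefore $\int_{S^*}\Phi-\int_S\Phi=\int_{S^*\setminus S}\Phi-\int_{S\setminus S^*}\Phi\ge0$. \done

\bigskip\noindent{\bf Proof of Lemma~\ref{le:diag}:}
We have $d_{u^*}(x)=\max\{(x-c)^+,\ (1+a)x-b\}$. By (\ref{eq:b}), the two expressions agree at $x=m$, and the second has the larger slope. So $d_{u^*}$ equals the first on $[0,m]$ and the second on $[m,1]$. Together with $c\ge\alpha$ and Lemma~\ref{le:line}(i), this shows that, almost everywhere,
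\[
\begin{array}{lll}
\text{on }(0,\alpha):\quad & d_{u^*}'=0=d_{\hat u}'; & \\[4pt]
\text{on }(\alpha,m): & d_{u^*}'\le1\le d_{\hat u}', & \text{and }\Psi<0\text{ by (\ref{eq:m})};\\[4pt]
\text{on }(m,1): & d_{u^*}'=1+a\ge d_{\hat u}',\quad & \text{and }\Psi\ge0\text{ by (\ref{eq:m}) and SC-D}.
\end{array}
\]
Hence $\Psi\,(d_{u^*}'-d_{\hat u}')\ge0$ almost everywhere on $[0,1]$. \done

\subsection{Proof of Section~\ref{sec:imv}}\label{app:imv}

\noindent{\bf Proof of Theorem~\ref{th:imv}:}
Let $(q,t)$ be IC and IR. As before, we may assume that $u(0,0)=0$, and revenue is $R(u)$. The first paragraph of the proof of Lemma~\ref{le:rev}, with the coordinates exchanged, shows that every Lipschitz function $g$ on $D$ satisfies
\begin{equation}\label{eq:revimv}
R(g)=\int_0^ag(x,1)f(x,1)\,dx-\int_Dgh .
\end{equation}
For $s\in[0,1+a]$, let
\[
U(s):=\sup_{z\in[0,a]}\big[u(z,1)+(s-z-1)\,q_1(z,1)\big]^+,
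\]
and put $\bar u(x,y):=U(x+y)$. By IC, $y\le1$ and $q_2\le q_1$,
\[
u(x,y)\ \ge\ u(z,1)+(x-z)q_1(z,1)+(y-1)q_2(z,1)\ \ge\ u(z,1)+(x+y-z-1)q_1(z,1).
\]
With IR, this gives $0\le\bar u\le u$. Taking $z=x$ shows that $\bar u=u$ on the edge $y=1$. Hence $R(u)\le R(\bar u)$ by (\ref{eq:revimv}).

What remains is the single-object problem of \citet{My81} and \citet{RZ83}. The function $U$ is convex, has slopes in $[0,1]$, and vanishes at $0$. Its right derivative on $[0,1+a)$ is therefore the distribution function of a probability measure $\mu$ on $[0,1+a]$, any remaining mass being placed at $1+a$. Thus $U(s)=\int(s-b)^+\mu(db)$, and $sU'(s)-U(s)=\int_{[0,s]}b\,\mu(db)$ for almost all $s$. Consequently,
\[
R(\bar u)=\int b\,\Pr[x+y\ge b]\,\mu(db)\ \le\ \max_{b\in[0,1+a]}b\,\Pr[x+y\ge b].
\]
The maximum exists by continuity, and it is the revenue from the best posted price for the two units. \done

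\begin{thebibliography}{99}

\bibitem[Basford and Condorelli(2026)]{BC26}
\textsc{Basford, J. and D. Condorelli} (2026): ``The Optimality of the Straight-Jacket Auction,'' arXiv:2612.34781.

\bibitem[Bikhchandani and Mishra(2022)]{BM22}
\textsc{Bikhchandani, S. and D. Mishra} (2022): ``Selling Two Identical Objects,'' \emph{Journal of Economic Theory}, 200, 105397; arXiv:2009.11545.

\bibitem[Chen(2026)]{Ch26}
\textsc{Chen, X.} (2026): ``Optimally Selling Heterogeneous Objects by Quantity,'' arXiv:2610.36244.

\bibitem[Evans and Gariepy(1992)]{EG92}
\textsc{Evans, L. C. and R. F. Gariepy} (1992): \emph{Measure Theory and Fine Properties of Functions}, CRC Press.

\bibitem[Giannakopoulos(2014)]{Gi14}
\textsc{Giannakopoulos, Y.} (2014): ``A Note on Selling Optimally Two Uniformly Distributed Goods,'' arXiv:1409.6925.

\bibitem[Giannakopoulos and Koutsoupias(2018)]{GK18}
\textsc{Giannakopoulos, Y. and E. Koutsoupias} (2018): ``Selling Two Goods Optimally,'' \emph{Information and Computation}, 261, 432--445; arXiv:1510.03399.

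\bibitem[Haghpanah and Hartline(2014)]{HH14}
\textsc{Haghpanah, N. and J. Hartline} (2014): ``Multi-dimensional Virtual Values and Second-degree Price Discrimination,'' arXiv:1404.1341.

\bibitem[Hart and Reny(2015)]{HR15}
\textsc{Hart, S. and P. J. Reny} (2015): ``Maximal Revenue with Multiple Goods: Nonmonotonicity and Other Observations,'' \emph{Theoretical Economics}, 10, 893--922.

\bibitem[Manelli and Vincent(2006)]{MV06}
\textsc{Manelli, A. M. and D. R. Vincent} (2006): ``Bundling as an Optimal Selling Mechanism for a Multiple-good Monopolist,'' \emph{Journal of Economic Theory}, 127, 1--35.

\bibitem[McAfee and McMillan(1988)]{MM88}
\textsc{McAfee, R. P. and J. McMillan} (1988): ``Multidimensional Incentive Compatibility and Mechanism Design,'' \emph{Journal of Economic Theory}, 46, 335--354.

\bibitem[Myerson(1981)]{My81}
\textsc{Myerson, R. B.} (1981): ``Optimal Auction Design,'' \emph{Mathematics of Operations Research}, 6, 58--73.

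\bibitem[Pavlov(2011)]{Pa11}
\textsc{Pavlov, G.} (2011): ``A Property of Solutions to Linear Monopoly Problems,'' \emph{The B.E. Journal of Theoretical Economics}, 11.

\bibitem[Riley and Zeckhauser(1983)]{RZ83}
\textsc{Riley, J. and R. Zeckhauser} (1983): ``Optimal Selling Strategies: When to Haggle, When to Hold Firm,'' \emph{Quarterly Journal of Economics}, 98, 267--289.

\bibitem[Rochet and Chon{\'e}(1998)]{RC98}
\textsc{Rochet, J.-C. and P. Chon{\'e}} (1998): ``Ironing, Sweeping, and Multidimensional Screening,'' \emph{Econometrica}, 66, 783--826.

\bibitem[Tang and Wang(2017)]{TW17}
\textsc{Tang, P. and Z. Wang} (2017): ``Optimal Mechanisms with Simple Menus,'' \emph{Journal of Mathematical Economics}, 69, 54--70.

\bibitem[Thanassoulis(2004)]{Th04}
\textsc{Thanassoulis, J.} (2004): ``Haggling over Substitutes,'' \emph{Journal of Economic Theory}, 117, 217--245.

\bibitem[Thirumulanathan(2026)]{Th26}
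\textsc{Thirumulanathan, D.} (2026): ``On Deterministic Optimal Mechanisms in a Two-Item Setting for Distributions with Nondecreasing Density,'' arXiv:2608.22371.

\end{thebibliography}

\end{document}
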